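\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sR}{\sqrt{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}
\newcommand{\heading}[1]{\par\bigskip\noindent\textbf{\large #1}\par\smallskip}
\newcommand{\stat}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}
\title{Sharp orbital stability of periodic waves of the defocusing complex modified Korteweg--de Vries equation with any number of components}
\author{Claude}
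\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $n$-component defocusing complex modified Korteweg--de Vries (cmKdV) equation and the Manakov system. For every periodic finite-gap wave of constant polarization, of any genus, we construct a conserved functional that is comparable, on all of $L^2$, to the sum of the squared local distances to the orbit of the wave. The constants depend neither on $n$ nor on the period multiple $N$ of the perturbation. It follows that, for $N$-subharmonic perturbations of any size and in all components, the $L^2$ distance to the orbit grows at most by a factor $CN$. For the snoidal waves of the cmKdV equation we show that the order $N$ is optimal.

\textbf{AMS subject classifications.} 37K45, 35Q53, 35Q55, 37K10
\end{abstract}

\heading{1. Introduction}

Let $u(x,t)\in\C^n$ be a row vector, let $u^*$ be its conjugate transpose, and let $\alpha_2,\alpha_3\in\R$. The equation
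\begin{equation}\label{eq}
u_t=\alpha_3\big(-u_{xxx}+3|u|^2u_x+3(u_xu^*)u\big)+i\alpha_2\big(u_{xx}-2|u|^2u\big)
\end{equation}
combines two flows of the defocusing vector nonlinear Schr\"odinger (NLS) hierarchy. For $n=1$, $\alpha_3=1$, $\alpha_2=0$ it is the defocusing cmKdV equation
\begin{equation}\label{cmkdv}
u_t-6|u|^2u_x+u_{xxx}=0.
\end{equation}
For $\alpha_3=0$ it is the Manakov system \cite{Man}, whose components describe the polarizations of a light wave. A scalar solution multiplied by a constant unit vector solves (\ref{eq}) for every $n$.

Gallay and Haragus \cite{GH} proved that periodic NLS waves are orbitally stable under co-periodic perturbations. Higher conserved quantities give stability under subharmonic perturbations, whose period is $N$ times that of the wave. This was done for the defocusing NLS equation in \cite{BDN,GP}, for the real mKdV equation in \cite{DN}, and for finite-genus KdV solutions in \cite{ND}. Sun \cite{Sun} treated the snoidal waves of (\ref{cmkdv}), for small perturbations in $H^5$ and each fixed $N$, and asked about higher genus. For $n=1$ and fixed $N$, a qualitative $L^2$ version for all isospectral tori can be read off from the Birkhoff coordinates of Gr\'ebert and Kappeler \cite{GK}, and we do not claim that statement as new. Recently Bukieda and de Rijk \cite{BR} proved the stability of KdV cnoidal waves, up to modulation, under small perturbations in $H^2(\R)$; for NLS plane waves see \cite{Zh}. Other recent results concern periodic waves of the Benjamin--Ono equation \cite{CGP} and of the focusing Hirota equation \cite{LLWY}, and scalar dark solitons under two-component perturbations \cite{KMM}.

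Two questions left open by these works motivate this paper.

1. Is a periodic wave stable when the perturbation may change its polarization? For $n\ge2$ the spectrum of the Lax operator is the whole real line, and the spectral curve is in general not hyperelliptic (see \cite{Ko} for $n=2$). The scalar theory of gaps and actions does not apply, and we know of no earlier subharmonic orbital stability theorem for elliptic waves of (\ref{eq}) with $n\geq2$.

2. How does the stability depend on $N$? The constant in \cite{GP} tends to infinity with $N$, and the admissible size of the perturbation tends to zero, as is stressed in \cite{GP,BR}. Neither \cite{GP} nor \cite{Sun} gives a rate.

We answer both. Let $\cM$ be the orbit of a periodic finite-gap wave: its isospectral torus, with all constant polarizations. In genus one this is just the orbit under translations and $U(n)$. Let $D(u)^2$ be the sum of the squared $L^2$ distances from $u$ to $\cM$ on consecutive windows of two periods. We prove that every $N$-subharmonic solution of (\ref{eq}) satisfies
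\[
C^{-1}D(u(0))\le D(u(t))\le C\,D(u(0)),\qquad
\dist_{L^2}(u(t),\cM)\le CN\dist_{L^2}(u(0),\cM)
\]
for all $t$ (Theorem 2). There is no smallness assumption, and $C$ depends only on the scalar wave. The factor $N$ is sharp (Theorem 3). Stability in every $H^k$ follows, and the case $n=1$, $k=5$ with a snoidal wave is the main theorem of \cite{Sun}.

Our Lyapunov functional is built from the Floquet exponent of the Lax pair \cite{MO,JM} at complex values of the spectral parameter. Such values were used for low-regularity conservation laws in \cite{KVZ,KT}, and on a constant background in \cite{KL}. The functional is nonnegative by a sum rule in the spirit of Killip and Simon \cite{KS}. The variational description of finite-gap potentials goes back to Novikov and Lax \cite{No,Lax}, and the quantity $D$ is modeled on the work of Damanik, Killip and Simon on Jacobi matrices \cite{DKS}. The main new step is the proof of coercivity, which uses no spectral analysis of a Hessian. Our functional dominates a whole family of conserved quantities. By Glaeser's inequality \cite{Gl} it then controls their gradients. These gradients force the squared eigenfunctions to lie close to a finite-dimensional space, and an algebraic argument recovers both the wave and its polarization.

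Section 2 describes the waves, and Section 3 formulates the stability problem. Section 4 contains the estimates for the Lax pair. The functional is constructed and bounded from above in Section 5. The lower bound and the stability theorems are in Section 6, and Section 7 concludes.

\heading{2. Periodic traveling waves and finite-gap solutions}

This section recalls classical facts \cite{Pr,GeH} in the form we need. Fix $g\ge0$ and real numbers $\xi_1<\dots<\xi_{2g+2}$, and set
\[
R(z)=\prod_{k=1}^{2g+2}(z-\xi_k),\quad G_j=(\xi_{2j+1},\xi_{2j+2})\quad(0\le j\le g),\quad G=\bigcup_jG_j,\quad E=\R\setminus G.
\]
The branch $\sR\sim z^{g+1}$ is holomorphic off $\overline G$. Subscripts $\pm$ on functions of $z$ denote boundary values on $G$ from above and below. We write $X^\#(z)=X(\bar z)^*$.

Let $\cS$ be the set of pairs of polynomials $(a,b)$, with $a$ real and monic of degree $g+1$ and $b$ complex of degree at most $g$, such that
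\begin{equation}\label{curve}
a^2-bb^\#=R.
\end{equation}
Let $\cT\subset\cS$ consist of the pairs for which $a$ has a zero in each $\overline{G_j}$.

\stat{Lemma 1.} \emph{The map $(a,b)\mapsto a^2-bb^\#$ into the real monic polynomials of degree $2g+2$ is a submersion at each point of $\cS$. The set $\cT$ is open in $\cS$ and is a torus of dimension $g+1$. A point of $\cS$ lies in $\cT$ if and only if $\re(a/\sR)\ge0$ in the upper half-plane $\C_+$.}

\stat{Proof.} Write $b=b_1+ib_2$ with real polynomials $b_1,b_2$. Since $R$ has simple zeros, $a,b_1,b_2$ have no common zero. Hence $b_1+\tau b_2$ is coprime to $a$ for some real $\tau$. On variations $\delta b=(1+i\tau)q$ with $q$ real, the differential is $2a\,\delta a-2(b_1+\tau b_2)q$. This map is injective, and so it is onto by a dimension count.

In the interior of $E$ we have $|a|>|b|$. The real zeros of $a$ therefore lie in $\overline G$, and $\cT$ is open in $\cS$ because simple real zeros persist. Moreover $a$ and $a+b_1$ have the same sign in the interior of $E$. So $(a,b)\in\cT$ exactly when $a+b_1$ has a zero $\lambda_j$ in each $\overline{G_j}$. Now $(a+b_1)(a-b_1)=R+b_2^2$. Thus the points $(\lambda_j,b_2(\lambda_j))$ range freely over the circles $\{(\lambda,\nu):\lambda\in\overline{G_j},\ \nu^2=-R(\lambda)\}$, and they determine $(a,b)$ continuously by interpolation.

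If $(a,b)\in\cT$, the three factors of $a/\sR$ that belong to $G_j$ contribute to its argument at most half the angle under which $G_j$ is seen from $z$. The total is less than $\pi/2$. Conversely, $\re(a/\sR)\ge0$ forces $a$ to change sign across each gap, as $\sR$ does. \done

Put $B=\left(\begin{smallmatrix}a&b\\-b^\#&-a\end{smallmatrix}\right)$, and let $B_k$ be the polynomial part of $z^{k-g-1}B$. The flows
\begin{equation}\label{flows}
\partial_{\tau_k}B=-i[B_k,B],\qquad 0\le k\le g,
\end{equation}
preserve $\cT$ and commute; they are the first flows of the NLS hierarchy \cite{FNR}. Their vector fields are linearly independent at every point. Indeed, $B(z)$ never vanishes, so a traceless polynomial matrix commuting with $B$ is a polynomial multiple of $B$, and it is zero if its degree is at most $g$. Since $\cT$ is connected, the flows act transitively. The $\tau_0$-flow rotates the phase of $b$. A constant linear combination of the first two flows (a multiple of the first, if $g=0$) is
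\begin{equation}\label{xflow}
B_x=\left[\begin{pmatrix}-iz&f\\ \bar f&iz\end{pmatrix},B\right],\qquad\text{where } b=ifz^g+\cdots.
\end{equation}
The smooth functions $f(x)$ so obtained are the \emph{finite-gap potentials} with spectrum $E$. Formula (\ref{Pf}) below shows that $f$ determines $(a,b)$, and we identify $f$ with its initial point in $\cT$.

\emph{Throughout the paper we assume that some $\phi\in\cT$ is periodic up to a phase:}
\begin{equation}\label{per}
\phi(x+T)=e^{i\vartheta}\phi(x).
\end{equation}
Since the flows commute and act transitively, (\ref{per}) then holds for all $f\in\cT$. For $g=1$, the torus $\cT$ is one orbit of translations and phase rotations, so (\ref{per}) always holds for some $T$ and $\vartheta$.

The waves studied in \cite{Sun} are the solutions $e^{-i\omega t}\phi(x+Vt)$ of (\ref{cmkdv}) with
\begin{equation}\label{snwave}
\phi=e^{i\theta x}\varrho,\quad \varrho=km\sn(mx,k),\quad V=3\theta^2+(1+k^2)m^2,\quad\omega=8\theta^3-2\theta V,
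\end{equation}
where $0<k<1$, $m>0$, $\theta\in\R$ and $T=4K(k)/m$. They have genus one. With $Z=z+\theta/2$, equations (\ref{curve}) and (\ref{xflow}) hold for
\[
a=Z^2-\tfrac14(1+k^2)m^2+\tfrac12\varrho^2,\qquad b=e^{i\theta x}\big(i\varrho Z-\tfrac12\varrho_x\big),
\]
and the zeros of $R$ are $\frac12(-\theta\pm m\pm km)$.

\heading{3. The nonlinear stability problem}

Let $N\ge1$ and $L=NT$. We denote by $H^k_N$ the space of $u\in H^k_{\rm loc}(\R;\C^n)$ with $u(x+L)=e^{iN\vartheta}u(x)$, and we put $L^2_N=H^0_N$. These are the $N$-subharmonic functions. The norm $\|\cdot\|$ is that of $L^2(0,L)$, and $\langle\cdot\rangle$ is the mean over $(0,L)$. The intervals $J_j=[jT,(j+1)T]$ are called \emph{cells}. We set $I_j=J_j\cup J_{j+1}$ and $\|u\|_*=\sup_j\|u\|_{L^2(J_j)}$.

\stat{Definition 1.} \emph{The orbit of the wave is $\cM=\{fe:\ f\in\cT,\ e\in\C^n,\ |e|=1\}$. For $g=1$ this is $\{\phi(\cdot+x_0)e:\ x_0\in\R,\ |e|=1\}$.}

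\stat{Definition 2.} \emph{For $u\in L^2_N$ let}
\[
\dist(u,\cM)=\min_{f\in\cM}\|u-f\|,\qquad d_j(u)=\min_{f\in\cM}\|u-f\|_{L^2(I_j)},\qquad D(u)^2=\sum_{j=0}^{N-1}d_j(u)^2.
\]

Choose minimizers $f_j=f_{j+N}$ for the $d_j$. The modulus of a difference of two elements of $\cM$ is $T$-periodic. Hence $\|f_j-f_{j-1}\|_*\le d_j+d_{j-1}$, and
\begin{equation}\label{chain}
\sum_{j=0}^{N-1}\|f_j-f_{j-1}\|_*^2\le4D(u)^2.
\end{equation}
In particular $\|f_j-f_0\|_*\le2\sqrt N\,D(u)$, which gives the second inequality in
\begin{equation}\label{Ddist}
2^{-1/2}D(u)\le\dist(u,\cM)\le3N\,D(u).
\end{equation}

A \emph{solution} of (\ref{eq}) will mean a solution that is continuous in time with values in $H^3_N$. Constants $C,c>0$ depend only on $R$, $T$ and on parameters that we indicate. \emph{They never depend on $N$ or $n$.} Matrices carry the Hilbert--Schmidt norm $|\cdot|$.

\heading{4. The Lax pair and the squared eigenfunctions}

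Let $\sigma={\rm diag}(1,-I_n)$, $\Pi={\rm diag}(1,0_n)$ and
\[
U=-iz\sigma+Q,\qquad Q=\begin{pmatrix}iq_1&u\\u^*&iQ_2\end{pmatrix},\qquad H=Q_2-q_1I_n.
\]
Here $u\in L^2_N$, while $q_1$ (real) and $Q_2$ (Hermitian) are $L$-periodic and locally square integrable. Thus $\sigma Q^*\sigma=-Q$. We call $Q$ a \emph{potential}, and identify $u$ with the potential whose diagonal blocks vanish. The diagonal blocks will serve only as additional directions of variation. When they vanish, (\ref{eq}) is equivalent to $U_t=\mathbb V_x+[\mathbb V,U]$, where $\mathbb V=\alpha_2\mathbb V_2+\alpha_3\mathbb V_3$ and
\[
\mathbb V_2=2zU+i\sigma(Q_x-Q^2),\qquad \mathbb V_3=2z\mathbb V_2-Q_{xx}+2Q^3+[Q_x,Q].
\]
The column $\binom1s$ is proportional to a solution of $\Psi_x=U\Psi$, and the row $(1,-r)$ to a solution of $\Phi_x=-\Phi U$, when
\begin{equation}\label{ric}
s_x=u^*+2izs+iHs-s(us),\qquad r_x=u-2izr-irH-(ru^*)r.
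\end{equation}

\stat{Lemma 2.} \emph{Let $y=\im z>0$. There are unique solutions of (\ref{ric}) with $\sup_x|s|<1$ and $\sup_x|r|<1$. They are holomorphic in $z$, and
\begin{equation}\label{sbound}
\operatorname{artanh}|s(x)|\le\int_{-\infty}^xe^{-2y(x-x')}|u(x')|\,dx'.
\end{equation}
Let $\tilde s$ belong to any other potential $\tilde Q$. If $\|u\|_*\le M$, then
\begin{equation}\label{lip}
|\tilde s(x)-s(x)|\le C_{M,y}\int_{-\infty}^xe^{-2y(x-x')}|\tilde Q-Q|(x')\,dx',
\end{equation}
with $C_{M,y}$ nonincreasing in $y$. If $\tilde Q=Q$ on $[x_0,x]$, then, whatever the sizes of the potentials,
\begin{equation}\label{forget}
|\tilde s(x)-s(x)|\le2e^{-2y(x-x_0)}.
\end{equation}
The same estimates hold for $r$ with the direction of $x$ reversed.}

\stat{Proof.} Give the unit ball of $\C^n$ the invariant metric
\[
|v|_s^2=\frac{|v|^2}{1-|s|^2}+\frac{|s^*v|^2}{(1-|s|^2)^2}.
\]
It satisfies $|v|\le|v|_s\le|v|/(1-|s|^2)$, and its distance function satisfies $d(0,s)=\operatorname{artanh}|s|$. The field $u^*+iHs-s(us)$ comes from the action of $U(1,n)$ and generates isometries. The flow of the field $2izs$ contracts the metric at rate at least $2y$. So the flow of (\ref{ric}) from $x_0$ to $x>x_0$ contracts $d$ by the factor $e^{-2y(x-x_0)}$. The fields of two potentials differ by at most $C|\tilde Q-Q|$. For any two solutions in the ball, variation of constants therefore gives
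\[
d(s,\tilde s)(x)\le e^{-2y(x-x_0)}d(s,\tilde s)(x_0)+C\int_{x_0}^xe^{-2y(x-x')}\frac{|\tilde Q-Q|}{1-|s|^2}\,dx'.
\]
Comparison with the constant function $0$, at which the field equals $u^*$, gives (\ref{sbound}) in the same way for the solution with $s(x_0)=0$. Letting $x_0\to-\infty$ yields existence, holomorphy, uniqueness, (\ref{sbound}) and (\ref{lip}).

If $\tilde Q=Q$ on $[x_0,x]$, the function $e^{-2iz(x-x_0)}(\tilde s-s)(x;z)$ is bounded for $y\ge1$ by the contraction property, and it is at most $2e^{2y(x-x_0)}$ in norm for all $y$. The Phragm\'en--Lindel\"of principle bounds it by $2$ in $\C_+$. \done

By uniqueness, $r$ and $s^*$ obey the same periodicity condition as $u$. Define
\[
P=\frac1{1-rs}\begin{pmatrix}1&-r\\s&-sr\end{pmatrix},\qquad w(z;Q)=\int_0^Lus\,dx.
\]
The entries of the rank-one projection $P$ are the squared eigenfunctions. We extend $P$ to $\im z<0$ by $P=\sigma P^\#\sigma$. In both half-planes,
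\begin{equation}\label{Pid}
P_x=[U,P],\qquad(2P_{11}-1)^2=1-4P_{12}P_{21},\qquad P_{11}P_{22}=P_{21}P_{12}.
\end{equation}

\stat{Lemma 3.} \emph{Let $\|u\|_*\le M$, and let $\tilde Q=Q+\delta Q$ be any potential. Put $\rho=-P_{12}$ and $\delta s=\tilde s-s$. With constants depending on $M$ and on a lower bound for $y$,}
\begin{gather}
\tilde u\tilde s-us=\tr\big((P-\Pi)\delta Q\big)+(\rho\,\delta s)_x+O\big(|u||\delta s|^2+|\delta Q||\delta s|\big),\label{local}\\
w(z;\tilde Q)-w(z;Q)=\int_0^L\tr\big((P-\Pi)\delta Q\big)dx+O(\|\delta Q\|^2).\label{taylor}
\end{gather}

\stat{Proof.} Let $\mathcal Av=2izv+iHv-v(us)-s(uv)$. Since $|s|,|\tilde s|<1$, subtracting the two Riccati equations gives
\[
\delta s_x=\mathcal A\,\delta s+\delta u^*+i\,\delta H\,s-s(\delta u\,s)+O\big(|u||\delta s|^2+|\delta Q||\delta s|\big).
\]
We have $P_{11}=1+\rho s$, $P_{21}=sP_{11}$ and $P_{22}=-s\rho$. The upper right block of $P_x=[U,P]$ thus reads $\rho_x+\rho\mathcal A=u$. Also
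\[
\tr\big((P-\Pi)\delta Q\big)=\delta u\,s-\rho\big(\delta u^*+i\,\delta H\,s-s(\delta u\,s)\big).
\]
These identities give (\ref{local}), because $\rho$ is bounded by (\ref{sbound}). By (\ref{lip}) and Young's inequality, $\sum_{j=0}^{N-1}\sup_{J_j}|\delta s|^2\le C\|\delta Q\|^2$. Integrating (\ref{local}) proves (\ref{taylor}). \done

\stat{Lemma 4.} \emph{The function $\mu(z)=iw(z;Q)/L$ satisfies
\begin{equation}\label{signs}
\im\mu=2y\Big\langle\frac{|s|^2}{1-|s|^2}\Big\rangle\ge0,\qquad1+\mu'=\langle2P_{11}-1\rangle,\qquad\re(2P_{11}-1)>0
\end{equation}
in $\C_+$. Moreover $\mu(z)=\int_\R(\lambda-z)^{-1}d\nu(\lambda)$ for a nonnegative measure $\nu$ of mass $\frac12\langle|u|^2\rangle$.}

\stat{Proof.} The first identity is the mean of
\[
\partial_x\log(1-|s|^2)=\frac{4y|s|^2}{1-|s|^2}-2\re(us).
\]
A real shift $z\to z+\tau$ has the same effect on (\ref{ric}) as $q_1\to q_1-2\tau$, so (\ref{taylor}) gives the second identity. The inequality follows from $2P_{11}-1=(1+rs)/(1-rs)$.

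For $z=iy$, the function $2ys$ is the convolution of $u^*+iHs-s(us)$ with the approximate identity $2ye^{-2yx}1_{x>0}$. By (\ref{sbound}), $\sup|s|\to0$ as $y\to\infty$. Hence $2ys\to u^*$ in $L^2(0,L)$, and $iy\mu(iy)\to-\frac12\langle|u|^2\rangle$. The Herglotz representation theorem completes the proof. \done

For $f\in\cM$ with polarization $e$ and polynomials $(a,b)=(a,b)(x)$, the projection is
\begin{equation}\label{Pf}
P_f=\frac1{2\sR}\begin{pmatrix}\sR+a&b\,e\\-b^\#e^*&(\sR-a)\,e^*e\end{pmatrix}.
\end{equation}
To see this, note that by (\ref{curve}) and (\ref{xflow}) the right side is a rank-one projection solving $P_x=[U,P]$. Hence $s=-b^\#e^*/(a+\sR)$ and $r=-be/(a+\sR)$ solve (\ref{ric}). By Lemma 1 these algebraic functions are holomorphic in $\C_+$, and they are $O(1/z)$. Their boundary values have norm one on $G$, and
\begin{equation}\label{band}
|s|^2=|r|^2=\frac{|a|-|\sR|}{|a|+|\sR|}<1\quad\text{in the interior of }E.
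\end{equation}
By the maximum principle and the compactness of $\cT$, they are the solutions of Lemma 2.

\heading{5. Conserved quantities and the Lyapunov functional}

Along a solution of (\ref{eq}) we have $\tr((P-\Pi)Q_t)=\tr(PU_t)=\partial_x\tr(P\mathbb V)$. By (\ref{taylor}), $w(z;u)$ is conserved, and by Lemma 4 so is $\|u\|^2$. For smooth $u$, the expansion of $w$ as $z\to i\infty$ has the coefficients $\int_0^L us_j\,dx$, where
\[
s\sim\sum_{j\geq1}s_j(-2iz)^{-j},\qquad s_1=u^*,\qquad s_{j+1}=-\partial_xs_j-\sum_{l=1}^{j-1}s_l\,(us_{j-l}).
\]
This gives the usual conserved quantities
\begin{equation}\label{Hk}
\mathcal H_k=(-1)^k\re\int_0^Lus_{2k+1}\,dx=\|\partial_x^ku\|^2+\mathcal R_k(u).
\end{equation}
Here $\mathcal R_1=\int|u|^4$. For $k\ge2$, each term of $\mathcal R_k$ contains at most $2k-2$ derivatives, so after integration by parts $\mathcal R_k$ is a continuous polynomial on $H^{k-1}_N$. The matrix $3|u|^2I_n+3u^*u$ that multiplies $u_x$ in (\ref{eq}) is Hermitian. The standard energy method \cite{Ka,BS} therefore gives local well-posedness in $H^k_N$ for $k\ge3$, and (\ref{Hk}) makes the solutions global.

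Our functional uses $w$ near $z=i$ instead. Let $\Gamma$ be the circle $|z-i|=\frac12$, and let $\hat\Gamma$ be the union of $\Gamma$ and its mirror image, both oriented counterclockwise. Call $\chi$ \emph{admissible} if $\chi/\sR$ is rational with all finite poles inside $\hat\Gamma$, $\chi$ is bounded at infinity, and
\[
\int_{G_j}\chi_+\,d\lambda=0,\qquad0\le j\le g.
\]
Call it \emph{real} if $\chi^\#=\chi$. Every admissible function is a complex combination of the real admissible functions $(\chi+\chi^\#)/2$ and $(\chi-\chi^\#)/2i$. A real $\chi$ is real on $E$ and imaginary on $G$. For such $\chi$ put
\[
W_\chi(\lambda)=-\int_{\xi_{2j+1}}^\lambda\im\chi_+\,d\lambda'\quad(\lambda\in G_j),
\]
which is $O(|R|^{3/2})$ at both ends of each gap, and define
\begin{equation}\label{Fchi}
F_\chi(Q)=\chi(\infty)\|u\|^2+\frac2\pi\re\oint_\Gamma w\chi\,dz+\frac{2L}\pi\int_GW_\chi\,d\lambda.
\end{equation}
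All these functionals are conserved by (\ref{eq}).

The linear map
\begin{equation}\label{periods}
p\mapsto\Big(\int_{G_j}\frac{|R|^{1/2}\,p}{(1+\lambda^2)^{g+1}}\,d\lambda\Big)_{0\le j\le g}
\end{equation}
is bijective on real polynomials of degree at most $g$, since a polynomial in its kernel has a zero in every gap. So exactly one real monic $p$ of degree $g+1$ makes
\[
\Theta(z)=\frac{p(z)\sqrt{R(z)}}{(1+z^2)^{g+1}}
\]
admissible, and this $p$ has one simple zero in each $G_j$. It follows that $\Theta>0$ in the interior of $E$, and that $\im\Theta_+$ is first negative and then positive on each gap. Thus $W_\Theta\ge c|R|^{3/2}$ on $G$. Since also $\Theta(\infty)=1$, every real admissible $\chi$ satisfies
\begin{equation}\label{dom}
|\chi|\le C_\chi\Theta\ \text{ on }E,\qquad|W_\chi|\le C_\chi W_\Theta\ \text{ on }G.
\end{equation}
The Lyapunov functional is $F=F_\Theta$. Explicitly,
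\begin{equation}\label{F}
F(u)=\int_0^L\cE[u]\,dx,\quad\cE[u]=|u|^2+\frac2\pi\re\oint_\Gamma\Theta\,us\,dz+c_*,\quad c_*=\frac2\pi\int_GW_\Theta\,d\lambda>0.
\end{equation}

\stat{Lemma 5.} \emph{For every potential, $F\ge0$ and $|F_\chi|\le C_\chi F$. For $f\in\cM$, the integral of $\cE[f]$ over each cell is zero.}

\stat{Proof.} Let $\mu_\epsilon(z)=\mu(z+i\epsilon)$. By Lemma 4, $\mu_\epsilon$ belongs to $L^2(\R)$, tends to zero at infinity in $\overline{\C_+}$, and has $\int_\R\im\mu_\epsilon=\frac\pi2\langle|u|^2\rangle$. Cauchy's theorem, applied to $\mu_\epsilon(\chi-\chi(\infty))$, gives
\[
\int_\R\im(\mu_\epsilon\chi_+)\,d\lambda=\frac\pi2\chi(\infty)\langle|u|^2\rangle+\im\oint_\Gamma\mu_\epsilon\chi\,dz.
\]
On $G$ the integrand on the left is $-W_\chi'\re\mu_\epsilon$. Integrating by parts, we obtain the sum rule
\begin{equation}\label{sumrule}
F_\chi=\lim_{\epsilon\downarrow0}\frac{2L}\pi\Big(\int_E\chi\,\im\mu_\epsilon\,d\lambda+\int_GW_\chi\re(1+\mu_\epsilon')\,d\lambda\Big).
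\end{equation}
The two inequalities now follow from (\ref{signs}) and (\ref{dom}).

Let $f\in\cM$. By (\ref{Pf}), $1+\mu'=\langle a\rangle/\sR$. So $\re(1+\mu'_\epsilon)$ is bounded by $C|R|^{-1/2}$ on $G$ and tends to zero there. By (\ref{signs}) and (\ref{band}), $\im\mu_\epsilon\to0$ in the interior of $E$. It is bounded by $C/(1+\lambda^2)$, because $|\mu|\le\langle|f|\rangle$ and $s=O(1/z)$. Dominated convergence gives $F(f)=0$, and $\cE[f]$ is $T$-periodic. \done

\stat{Lemma 6.} \emph{Let $u\in L^2_N$ with $\|u\|_*\le M$, and let $\chi$ be admissible. Then
\begin{equation}\label{grad}
\cG_\chi=\chi(\infty)Q+\frac1\pi\oint_{\hat\Gamma}\chi\,(P-\Pi)\,dz\qquad\text{satisfies}\qquad\|\cG_\chi\|^2\le C_{M,\chi}F(u).
\end{equation}
The constant depends on $\chi$ only through $\sup_{\hat\Gamma}|\chi|$ and the constants in (\ref{dom}) for its two real components.}

\stat{Proof.} We may take $\chi$ real. By (\ref{taylor}) and the symmetry of $P$,
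\begin{equation}\label{Fexp}
F_\chi(Q+\delta Q)=F_\chi(Q)+\int_0^L\tr(\cG_\chi\,\delta Q)\,dx+O(\|\delta Q\|^2),
\end{equation}
and $\cG_\chi^*$ is itself a potential. Suppose that $F_\chi\ge0$ for all potentials. Taking $\delta Q=-\tau\cG_\chi^*$ with a small fixed $\tau>0$ gives $\|\cG_\chi\|^2\le CF_\chi(Q)$. By Lemma 5 this applies to $\Theta$ and to $\chi+C_\chi\Theta$, and $F_{\chi+C_\chi\Theta}\le2C_\chi F$. \done

\stat{Lemma 7.} \emph{For all $u\in L^2_N$, $F(u)\le CD(u)^2$.}

\stat{Proof.} We first show that any two points $f,f'\in\cM$ are joined in $\cM$ by a curve of length at most $C\|f-f'\|_*$. The map $\cT\to L^2(0,T)$ is smooth, and its inverse is Lipschitz by (\ref{lip}) and (\ref{Pf}). As $\cT$ is a compact connected manifold, this settles the case $n=1$. Also $\|f\|_*\ge c$ on $\cT$, because $P_f\neq\Pi$. In general, write the two points as $fe$ and $f'e'$ with $f,f'\in\cT$ and $e'e^*\ge0$. Projecting onto $e^\perp$ shows that $|e-e'|\le C\|fe-f'e'\|_*$. The same bound follows for $\|f-f'\|_*$, and we move the two factors separately.

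Now let $f_j=f_{j+N}$ be any sequence in $\cM$, and put $\Sigma=\sum_{j=0}^{N-1}\|f_j-f_{j-1}\|_*^2$. Let $v=f_j$ on $J_j$. We write $s_f$ and $\rho_f$ for the functions of Section 4 attached to a potential $f$. By (\ref{lip}), for $z\in\Gamma$,
\[
\sup_{J_j}|s_v-s_{f_j}|\le C\sum_{l\ge1}e^{-lT}\|f_{j-l}-f_j\|_*,\qquad\text{so}\qquad\sum_{j=0}^{N-1}\sup_{J_j}|s_v-s_{f_j}|^2\le C\Sigma.
\]
Apply (\ref{local}) on $J_j$ with base potential $f_j$, noting that $\delta Q=0$ there, and sum over $j$. The boundary terms at $x=jT$ add up to
\[
\rho_{f_{j-1}}(s_{f_j}-s_{f_{j-1}})+(\rho_{f_{j-1}}-\rho_{f_j})(s_v-s_{f_j}).
\]
The first product is $T$-periodic in $x$. The second products sum to $O(\Sigma)$, since $s_f$ and $\rho_f$ are Lipschitz in $f$. Using $\int_{J_j}\cE[f_j]=0$, we find
\[
F(v)=\frac2\pi\re\oint_\Gamma\Theta\sum_{j=0}^{N-1}\rho_{f_{j-1}}(0)\big(s_{f_j}(0)-s_{f_{j-1}}(0)\big)\,dz+O(\Sigma).
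\]
Join consecutive $f_j$ as above to form a closed rectifiable curve $\gamma\subset\cM$. The sum is a Riemann--Stieltjes sum along $\gamma$, and the Lipschitz bounds give
\[
F(v)=A(\gamma)+O(\Sigma),\qquad A(\gamma)=\frac2\pi\re\oint_\Gamma\Theta\Big(\int_\gamma\rho_f(0)\,ds_f(0)\Big)dz.
\]
The constants do not depend on $N$. We may therefore repeat the computation for finer and finer partitions of the same curve $\gamma$, for which $\Sigma\to0$. Since $F\ge0$ for every $N$, we get $A(\gamma)\ge0$. Reversing $\gamma$ gives $A(\gamma)=0$. Hence $F(v)\le C\Sigma$.

Finally, take for $f_j$ the minimizers in (\ref{chain}). Then $F(v)\le CD(u)^2$ and $\|u-v\|\le D(u)$. By (\ref{grad}) and (\ref{Fexp}) at $v$, we have $F(u)\le C(F(v)+\|u-v\|^2)$. \done

\heading{6. Orbital stability}

We turn to the lower bound for $F$. In Lemmas 8--10 we assume that $u\in L^2_N$ and $\|u\|_*\le M$, and constants may depend on $M$.

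Let $\Delta$ be the union of the discs $|z\mp i|\le\frac14$. We regard $P(x)$ as a function of $z\in\Delta$, with the supremum norm $|\cdot|_\Delta$ and the corresponding distance $\dist_\Delta$. By (\ref{sbound}), $|P(x)|_\Delta\le C$. Let $\cB$ be the span of the functions
\[
\frac{z^j}{\sqrt{R(z)}},\qquad\beta_j(z)=\frac1{2\pi i\sqrt{R(z)}}\int_{G_j}\frac{(\sR)_+(\lambda)}{\lambda-z}\,d\lambda,\qquad0\le j\le g.
\]
Each of them is fixed by $\#$. We use the same letter $\cB$ for matrices with entries in $\cB$. This space has the following properties.

(B1) For $\beta\in\cB$, the sum $\beta_++\beta_-$ equals a constant $c_j(\beta)$ on $G_j$. By the Plemelj formula, $c_j(\beta_k)=\delta_{jk}$. Hence $\sR\,(\beta-\sum_j c_j(\beta)\beta_j)$ is a polynomial of degree at most $g$. By Liouville's theorem, $\sR\,(1-2\sum_j\beta_j)$ is a monic polynomial of degree $g+1$.

(B2) Let $G_j'$ be the closed middle third of $G_j$. For each $j$ and all $\beta\in\cB$,
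\[
|\beta|_\Delta\le C\sup_{G_j'}|\beta_+-\beta_-|.
\]
Indeed, if the jump vanishes, then $\beta_+$ is constant on $G'_j$, so $\beta\equiv\beta(\infty)=0$. Both sides are therefore norms on a finite-dimensional space.

(B3) On the finite-dimensional span of $1$, $\cB$ and the products of two elements of $\cB$, the boundary values on each $G_j'$ are bounded by $C|\cdot|_\Delta$.

(B4) There are bounded linear functionals $\ell_j$ on $C(\Delta)$ that vanish on $\C+\cB$ and satisfy $\ell_j(z\beta)=c_j(\beta)$ for $\beta\in\cB$. To construct them, note that for $X\in\C+\cB+z\cB$ the sum $X_++X_-$ is affine on $G_j$. Take its slope and extend by the Hahn--Banach theorem.

By pairing with unit vectors, these bounds hold with the same constants for vector and matrix functions of any size. We define
\[
\varepsilon(x)=\dist_\Delta(P(x)-\Pi,\cB)+|\cG_\Theta(x)|,\qquad h(x)=\big(\ell_j(zP_{12}(x))\big)_{0\le j\le g}.
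\]

\stat{Lemma 8.} $\|\varepsilon\|^2\le CF(u)$.

\stat{Proof.} By (\ref{periods}) there are functions $\chi_j=p_j\sR/(1+z^2)^{g+1}$, with complex polynomials $p_j$ of degree at most $g$, such that $\int_{G_k}(\chi_j)_+\,d\lambda=\delta_{jk}$. For $\zeta$ on the circles $|\zeta\mp i|=\frac13$, put
\[
k_\zeta(z)=\frac1{z-\zeta}-\sum_{l=0}^g\frac{(\zeta-i)^l}{(z-i)^{l+1}}=O(z^{-g-2}),\qquad\gamma_j(\zeta)=\int_{G_j}(\sR)_+k_\zeta\,d\lambda.
\]
The functions $\chi^\zeta=\sR\,k_\zeta-\sum_j\gamma_j(\zeta)\chi_j$ are admissible and vanish at infinity. Lemma 6 applies to them uniformly in $\zeta$. As functions of $\zeta$, the $\gamma_j$ and all polynomials of degree at most $g$ lie in $\sR\,\cB$. The residue theorem therefore gives
\[
\cG_{\chi^\zeta}(x)=2i\sqrt{R(\zeta)}\,\big(P(x;\zeta)-\Pi-Y(x;\zeta)\big)\quad\text{with }Y(x;\cdot)\in\cB.
\]
Integrate (\ref{grad}) over $\zeta$ and use Cauchy's formula to pass to the supremum over $\Delta$. The term $\cG_\Theta$ is covered directly by Lemma 6. \done

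Let $\cP=\{P_f(0):f\in\cM\}$. By (\ref{Pf}), $h$ vanishes on $\cP$. The next lemma is a quantitative converse, valid away from the projection $\Pi$ of the zero potential.

\stat{Lemma 9.} \emph{Let $\eta>0$. If $|P(x)-\Pi|_\Delta\ge\eta$, then $\dist_\Delta(P(x),\cP)\le C_\eta(\varepsilon(x)+|h(x)|)$.}

\stat{Proof.} Fix $x$ and put $\delta=\varepsilon(x)+|h(x)|$. Since $P$ is bounded, we may assume that $\delta$ is small in terms of $\eta$ and $M$. Choose $Y\in\cB$ with $|P-\Pi-Y|_\Delta\le\delta$. By averaging, we may take $Y=\sigma Y^\#\sigma$. By (B4), $c_j(Y_{12})=O(\delta)$. By (B1), after changing $Y$ by $O(\delta)$ we have
\[
Y_{12}=\frac{\mathbf b}{2\sR},\qquad Y_{21}=-\frac{\mathbf b^\#}{2\sR},
\]
where $\mathbf b$ is a row of polynomials of degree at most $g$. Put $S=1+2Y_{11}$ and $Z=Y_{22}$. The algebraic identities in (\ref{Pid}) become
\begin{equation}\label{alg}
S^2=1+\frac{\mathbf b\mathbf b^\#}R+O(\delta),\qquad2(1+S)Z=-\frac{\mathbf b^\#\mathbf b}R+O(\delta).
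\end{equation}
By (B3) they also hold for the boundary values on each $G_j'$.

\emph{The spectral curve.} If $|S-1|_\Delta$ is small, the first identity makes $\mathbf b$ small, since $\mathbf b\mathbf b^\#=|\mathbf b|^2$ on $\R$. The second then makes $Z$ small. The hypothesis thus implies $|S-1|_\Delta\ge c_\eta$. On $G_j$, the sum $S_++S_-$ is a real constant $\tau_j$. The jump of the first identity gives $\tau_j(S_+-S_-)=O(\delta)$ on $G'_j$. By (B2), $\tau_j=O(\delta)$. We replace $S$ by $S-\sum_j\tau_j\beta_j$, which preserves (\ref{alg}). By (B1) we now have $S=a/\sR$, with $a$ real and monic of degree $g+1$, and
\begin{equation}\label{alg2}
a^2-\mathbf b\mathbf b^\#=R+O(\delta).
\end{equation}

\emph{The polarization.} Let $A$ be the constant value of $Z_++Z_-$ on $G_0$. Since $S_-=-S_+$, the jump of the second identity in (\ref{alg}) gives $Z_+-Z_-+S_+A=O(\delta)$ on $G_0'$. The left side is the jump of $Z+\frac12(S-1)A\in\cB$. So (B2) yields $Z=\frac12(1-S)A+O(\delta)$. Substituting this in (\ref{alg}), we get the polynomial identity
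\begin{equation}\label{alg3}
\mathbf b^\#\mathbf b=(\mathbf b\mathbf b^\#)A+O(\delta).
\end{equation}
At the midpoint $\lambda_0$ of $G_0$, (\ref{alg2}) gives $|\mathbf b(\lambda_0)|^2\ge\frac12|R(\lambda_0)|$. Put $e=\mathbf b(\lambda_0)/|\mathbf b(\lambda_0)|$. Then (\ref{alg3}) at $\lambda_0$ shows that $A=e^*e+O(\delta)$.

Write $\mathbf b=be+\mathbf b_\perp$ with $b=\mathbf be^*$. Multiplying (\ref{alg3}) by $e$ on the left and by $I_n-e^*e$ on the right gives $b^\#\mathbf b_\perp=O(\delta)$. The coefficients of $b$ are bounded, so $|b|\ge c$ on an interval of fixed length around $\lambda_0$. Hence $\mathbf b_\perp=O(\delta)$. We conclude that $P$ is within $O(\delta)$ of the matrix (\ref{Pf}) formed from $a,b,e$, and that $a^2-bb^\#=R+O(\delta)$.

\emph{The torus.} The pairs $(a,b)$ so obtained lie in a fixed bounded set. Consider any sequence of such pairs with $\delta\to0$, where $n$ and $N$ may vary. Every limit point $(a,b)$ lies in $\cS$. The corresponding functions $2P_{11}-1$ have positive real part in $\C_+$ and converge to $a/\sR$ on a disc. By Montel's theorem, $\re(a/\sR)\ge0$ in $\C_+$, so the limit point lies in $\cT$. Thus $(a,b)$ is uniformly close to $\cT$ when $\delta$ is small. The submersion property in Lemma 1 then places $(a,b)$ within $O(\delta)$ of $\cT$. \done

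Let $\Lambda(P)=-\frac1\pi\oint_{\partial\Delta}\Theta\,(P-\Pi)\,dz$. By the definition of $\cG_\Theta$,
\begin{equation}\label{ode}
Q=\Lambda(P)+O(\varepsilon),\qquad P_x=\mathcal V(P)+O(\varepsilon),\qquad\mathcal V(P)=[-iz\sigma+\Lambda(P),P].
\end{equation}
The field $\mathcal V$ is Lipschitz on bounded sets. For $f\in\cM$, these equations hold with no error, by Lemmas 5 and 6. They also hold with no error for $Q=0$, $P=\Pi$.

\stat{Lemma 10.} \emph{If $|P(x)-\Pi|_\Delta\ge\eta$ for all $x\in I_j$, then $d_j(u)\le C_\eta\|\varepsilon\|_{L^2(I_j)}$.}

\stat{Proof.} In this proof $\|\cdot\|$ is the norm of $L^2(I_j)$. Apply the functionals $\ell_k$ to
\[
\partial_xP_{12}=-2izP_{12}+uP_{22}-P_{11}u.
\]
Since $\ell_k(P)=O(\varepsilon)$, we obtain $2ih_k=-\partial_x\ell_k(P_{12})+O(|u|\varepsilon)$. Hence $h$ has a primitive $\hat h$ on $I_j$ with $\|\hat h\|\le C\|\varepsilon\|$.

Next, $\ell_k(z\mathcal V(P)_{12})$ vanishes on $\cP$, because $h$ vanishes identically along each $P_f(x)$. By (\ref{ode}) and Lemma 9, $|h_x|\le C_\eta(\varepsilon+|h|)$. The interpolation inequality $\|h\|\le\tau\|h_x\|+C_\tau\|\hat h\|$, with $\tau$ small, now gives $\|h\|\le C_\eta\|\varepsilon\|$.

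By Lemma 9 and the translation invariance of $\cM$, there are $x_0\in I_j$ and $f\in\cM$ with $|P(x_0)-P_f(x_0)|_\Delta\le C_\eta\|\varepsilon\|$. Gronwall's inequality for (\ref{ode}) extends this bound to all of $I_j$. The first equation in (\ref{ode}) then gives $\|u-f\|\le C_\eta\|\varepsilon\|$. \done

It remains to treat the regions where $u$ is large and those where it is close to zero.

\stat{Theorem 1.} \emph{There is a constant $C$, depending only on $R$ and $T$, such that for all $n,N\ge1$ and all $u\in L^2_N$,}
\[
C^{-1}D(u)^2\le F(u)\le C\,D(u)^2.
\]

\stat{Proof.} The upper bound is Lemma 7. In the proof of the lower bound, cells are counted modulo $L$.

\emph{Step 1: large cells.} Let $\Omega$ be the union of the cells with $\|u\|_{L^2(J_j)}>M$, let $\kappa$ be their number, and let $u^\flat=u1_{\R\setminus\Omega}$. For $x\notin\Omega$ and $z\in\Gamma$, (\ref{forget}) gives $|s_u-s_{u^\flat}|\le2e^{-(x-x_0)}$, where $x_0$ is the last point of $\Omega$ before $x$. Therefore
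\[
|w(z;u)-w(z;u^\flat)|\le\int_\Omega|u|\,dx+CM\kappa\le\frac CM\|u\|^2_{L^2(\Omega)},
\]
with $C$ independent of $M$. We fix $M$ so large that this implies
\[
F(u)\ge F(u^\flat)+\tfrac12\|u-u^\flat\|^2.
\]
Since $D(u)\le D(u^\flat)+\sqrt2\|u-u^\flat\|$, it suffices to treat $u^\flat$. From now on $\|u\|_*\le M$.

\emph{Step 2: nearly empty blocks.} A \emph{block} is a union of $l\ge2$ consecutive cells, where $l$ will be fixed independently of $N$. Replacing $N$ by a multiple multiplies $F$ and $D^2$ by the same factor, so we may assume $N\ge l$. Call a block \emph{empty} if the $L^2$ norm of $u$ on it is at most one.

Take $\kappa$ empty blocks with disjoint interiors, and let $\tilde u$ equal a fixed $f\in\cM$ on them and $u$ elsewhere. By (\ref{F}), the integral of $\cE[u]$ over each of these blocks is at least $c_*lT-C\sqrt l$. By (\ref{forget}) and Lemma 5, the integral of $\cE[\tilde u]$ over each of them is at most $C$. By (\ref{forget}) again, the integrals over the complement differ by at most $C\kappa$. These constants do not depend on $l$, and
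\[
0\le F(\tilde u)\le F(u)-\kappa\,\big(c_*lT-C\sqrt l-C\big).
\]
Fix $l$ so that the bracket is at least one. Then $\kappa\le F(u)$. Taking a maximal family, we see that there are at most $2lF(u)$ empty blocks in all.

\emph{Step 3: summation.} Let $I_j^*\supset I_j$ be the block that starts with $J_j$. Suppose that $|P(x_0)-\Pi|_\Delta<\eta$ at some $x_0\in I_j$. Comparing $P$ with the constant solution $\Pi$ of (\ref{ode}) gives
\[
\|u\|_{L^2(I_j^*)}\le C_l\big(\eta+\|\varepsilon\|_{L^2(I_j^*)}\big).
\]
Fix $\eta=1/(2C_l)$. Then either $I_j^*$ is empty or $\|\varepsilon\|_{L^2(I_j^*)}\ge\eta$. By Step 2 and Lemma 8, there are at most $CF(u)$ such indices $j$, and each has $d_j(u)\le C$. All other indices are covered by Lemma 10. Summing and using Lemma 8 gives $D(u)^2\le CF(u)$. \done

Since $F$ is conserved, Theorem 1 and (\ref{Ddist}) prove our main result.

\stat{Theorem 2 (Orbital stability).} \emph{Let $\phi$ be a finite-gap potential of any genus that satisfies (\ref{per}), and let $\cM$ be its orbit. There is a constant $C$, depending only on $\phi$ and $T$, with the following property. For all $n,N\ge1$, all $\alpha_2,\alpha_3\in\R$, every $N$-subharmonic solution $u$ of (\ref{eq}), and all $t\in\R$,}
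\begin{gather}
C^{-1}D(u(0))\le D(u(t))\le C\,D(u(0)),\label{main1}\\
\dist(u(t),\cM)\le CN\dist(u(0),\cM).\label{main2}
\end{gather}

No derivative of $u$ enters these estimates, so they pass to all $L^2$ limits of solutions. Estimate (\ref{main1}) also covers perturbations whose amplitude does not decrease with $N$. For example, if $|u(x,0)-\phi(x)e|\le\delta$ for all $x$, then at every time the proportion of indices $j$ with $d_j(u(t))>\eta$ is at most $C\delta^2/\eta^2$.

\stat{Corollary.} \emph{Let $e\in\C^n$ be a unit vector.}

\emph{(a) Fix integers $N,k\ge1$. For each $\epsilon>0$ there is $\delta>0$ such that every solution with $\|u(0)-\phi e\|_{H^k_N}<\delta$ satisfies $\inf_{f\in\cM}\|u(t)-f\|_{H^k_N}<\epsilon$ for all $t$.}

\emph{(b) Let $f(t)$ be the solution with $f(0)=\phi e$. Suppose that $u=f+v$ solves (\ref{eq}) on a time interval $\mathcal I\ni0$, with $v\in C(\mathcal I;H^3(\R;\C^n))$. Then, with $C$ depending only on $\phi$ and $T$,}
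\[
\sum_{j\in\mathbb Z}d_j(u(t))^2\le C\|v(0)\|^2_{L^2(\R)},\qquad t\in\mathcal I.
\]

\stat{Proof.} (a) Let $u_\nu(0)\to\phi e$ in $H^k_N$, and let $t_\nu$ be any times. By (\ref{Hk}), the sequence $u_\nu(t_\nu)$ is bounded in $H^k_N$. By (\ref{main2}), a subsequence converges weakly in $H^k_N$ to some $f\in\cM$. Since $w$ is conserved and continuous on $L^2_N$, we have $w(\cdot;f)=w(\cdot;\phi e)$, and hence $\mathcal H_k(f)=\mathcal H_k(\phi e)$. The term $\mathcal R_k$ converges along the subsequence by compact embedding. So $\|\partial_x^ku_\nu(t_\nu)\|\to\|\partial_x^kf\|$, and the convergence is strong.

(b) We may assume that $\mathcal I$ is compact. By (\ref{main2}), $f(t)\in\cM$. Let $\zeta$ be a smooth cutoff, supported in $(-\frac13,\frac13)$ and equal to one near zero. Let $u_N(t)\in H^3_N$ agree with $f+\zeta(x/L)v$ for $|x|\le L/2$. Then $u_N$ solves (\ref{eq}) up to a residual that tends to zero in $L^2_N$ as $N\to\infty$, uniformly on $\mathcal I$. By Lemmas 6 and 7, the gradient of $F$ at $u_N(t)$ is bounded in $L^2$. Hence $F(u_N(t))-F(u_N(0))\to0$. Apply Theorem 1 and let $N\to\infty$. \done

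Finally, we show that (\ref{main2}) cannot be improved, even for small smooth scalar perturbations.

\stat{Theorem 3 (Sharpness).} \emph{Let $\phi$ be one of the waves (\ref{snwave}). Suppose that the solutions of (\ref{cmkdv}) satisfy $\dist(u(t),\cM)\le C_N\|u(0)-\phi\|$ for all $t\ge0$ and all smooth $N$-subharmonic data in a neighborhood of $\phi$ in some Sobolev norm. Then $C_N\ge cN$, where $c>0$ depends only on $\phi$.}

\stat{Proof.} We work in the translating and rotating frame in which $\phi$ is stationary, and write perturbations as $e^{i\theta x}(v_1+iv_2)$. The linearized equation is $v_t=\mathcal Lv$, where $\mathcal L$ is a real $2\times2$ differential operator with $T$-periodic coefficients. The tangent space $\mathcal K$ of $\cM$ at $\phi$ is spanned by $i\phi$ and $\phi_x$, and $\mathcal L\mathcal K=0$. Differentiating the profile equation with respect to any parameter gives
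\[
\mathcal L\,\partial\phi=(\partial V)\phi_x-(\partial\omega)i\phi\in\mathcal K.
\]
We have $\partial_\theta\phi=x\,i\phi$ and $(m\partial_m+\theta\partial_\theta)\phi=x\phi_x+\phi$. So there are linear maps $X$, from $\mathcal K$ to the smooth $T$-periodic perturbations, and $A:\mathcal K\to\mathcal K$, such that
\[
\mathcal L(x\psi+X\psi)=A\psi,\qquad\psi\in\mathcal K.
\]
Next vary $k$ with $T$ and $\theta$ fixed. The speed $V=3\theta^2+16(1+k^2)K(k)^2/T^2$ has positive derivative. We obtain a smooth $T$-periodic perturbation $\psi_1$ with $\mathcal L\psi_1=\psi_0\in\mathcal K\setminus\{0\}$.

From now on we complexify the pair $(v_1,v_2)$, and $i$ denotes the new imaginary unit. Let $N\ge2$ and $\kappa=2\pi/L$. The smooth functions $v$ with $v(x+T)=e^{i\kappa T}v(x)$ form a space that is invariant under $e^{t\mathcal L}$. Their real and imaginary parts are orthogonal to $\mathcal K$ in $L^2(0,L)$. For real smooth $v$, an energy estimate shows that the solution with data $\phi+\epsilon v$ equals $\phi+\epsilon e^{t\mathcal L}v+O(\epsilon^2)$ in $L^2$ at each fixed time. Letting $\epsilon\to0$ in the hypothesis, we get $\|e^{t\mathcal L}v\|\le C_N\|v\|$ on this space. The Laplace transform then gives
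\begin{equation}\label{res}
\|v\|\le\frac{C_N}\lambda\|(\lambda-\mathcal L)v\|,\qquad\lambda>0.
\end{equation}

Fix $\nu>0$ such that $\nu-iA$ is invertible, and put
\[
\psi=(\nu-iA)^{-1}\psi_0\ne0,\qquad v=e^{i\kappa x}(\psi+i\kappa X\psi+\kappa\psi_1).
\]
On smooth periodic functions, $e^{-i\kappa x}\mathcal Le^{i\kappa x}=\mathcal L+i\kappa[\mathcal L,x]+O(\kappa^2)$. Therefore, uniformly in $x$,
\[
e^{-i\kappa x}(\nu\kappa-\mathcal L)v=\kappa(\nu\psi-iA\psi-\psi_0)+O(\kappa^2)=O(\kappa^2).
\]
For large $N$ we have $\|v\|\ge c\sqrt N$, and (\ref{res}) with $\lambda=\nu\kappa$ yields $C_N\ge c/\kappa$. For the remaining $N$, taking $t=0$ gives $C_N\ge1$. \done

\heading{7. Conclusion and future work}

\textbf{Conclusion:} Periodic finite-gap waves of constant polarization are orbitally stable for the defocusing cmKdV and Manakov equations, in every genus and for any number of components. Their orbit is exactly the set of global minimizers of the conserved functional (\ref{F}). The sum of the squared local distances to the orbit is preserved up to a constant factor, independently of the size of the perturbation, of $N$ and of $n$. The global $L^2$ distance grows at most by a factor of order $N$, and this order is attained by the snoidal waves.

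\textbf{Future work:}

a) For $n\ge2$, equation (\ref{eq}) also has periodic waves whose polarization varies in space, such as trains of dark--bright solitons. They do not minimize (\ref{F}), and their stability is not addressed here.

b) For the focusing equation, the Riccati flow does not preserve the unit ball and the sign conditions (\ref{signs}) are lost. A different functional would be needed there.

\begin{thebibliography}{99}\small
\bibitem{Man} S. V. Manakov, On the theory of two-dimensional stationary self-focusing of electromagnetic waves, Sov. Phys. JETP 38 (1974), 248--253.
\bibitem{GH} T. Gallay and M. Haragus, Orbital stability of periodic waves for the nonlinear Schr\"odinger equation, J. Dynam. Differential Equations 19 (2007), 825--865.
\bibitem{BDN} N. Bottman, B. Deconinck and M. Nivala, Elliptic solutions of the defocusing NLS equation are stable, J. Phys. A 44 (2011), 285201.
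\bibitem{GP} T. Gallay and D. Pelinovsky, Orbital stability in the cubic defocusing NLS equation: I. Cnoidal periodic waves, J. Differential Equations 258 (2015), 3607--3638.
\bibitem{DN} B. Deconinck and M. Nivala, The stability analysis of the periodic traveling wave solutions of the mKdV equation, Stud. Appl. Math. 126 (2011), 17--48.
\bibitem{ND} M. Nivala and B. Deconinck, Periodic finite-genus solutions of the KdV equation are orbitally stable, Physica D 239 (2010), 1147--1158.
\bibitem{Sun} W.-R. Sun, The orbital stability of the periodic traveling wave solutions to the defocusing complex modified Korteweg-de Vries equation, arXiv:2106.13657.
\bibitem{GK} B. Gr\'ebert and T. Kappeler, The Defocusing NLS Equation and Its Normal Form, European Mathematical Society, 2014.
\bibitem{BR} E. Bukieda and B. de Rijk, Nonlinear stability of periodic waves in the Korteweg--de Vries equation under localized perturbations, arXiv:2607.08401.
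\bibitem{Zh} P. E. Zhidkov, Korteweg--de Vries and Nonlinear Schr\"odinger Equations: Qualitative Theory, Lecture Notes in Math. 1756, Springer, 2001.
\bibitem{CGP} J. Chen, C. Grant and D. E. Pelinovsky, Nonlinear stability of periodic waves in the Benjamin--Ono equation, arXiv:2611.27036.
\bibitem{LLWY} L. Ling, Q. P. Liu, Z. Wang and S. Yang, W-shaped and periodic Hirota waves: spectral versus orbital stability, arXiv:2612.44195.
\bibitem{KMM} M. Kowalczyk, J. Mederski and I. Miranda, Global well-posedness and orbital stability of the Gross--Pitaevskii branch in a coupled defocusing Schr\"odinger system, arXiv:2610.24261.
\bibitem{Ko} E. Korotyaev, Spectral theory for periodic vector NLS equations, arXiv:2412.04708.
\bibitem{MO} V. A. Marchenko and I. V. Ostrovskii, A characterization of the spectrum of the Hill operator, Mat. Sb. 97 (1975), 540--606.
\bibitem{JM} R. Johnson and J. Moser, The rotation number for almost periodic potentials, Comm. Math. Phys. 84 (1982), 403--438.
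\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, Low regularity conservation laws for integrable PDE, Geom. Funct. Anal. 28 (2018), 1062--1090.
\bibitem{KT} H. Koch and D. Tataru, Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension, Duke Math. J. 167 (2018), 3207--3313.
\bibitem{KL} H. Koch and X. Liao, Conserved energies for the one dimensional Gross--Pitaevskii equation, Adv. Math. 377 (2021), 107467.
\bibitem{KS} R. Killip and B. Simon, Sum rules for Jacobi matrices and their applications to spectral theory, Ann. of Math. 158 (2003), 253--321.
\bibitem{No} S. P. Novikov, The periodic problem for the Korteweg--de Vries equation, Funct. Anal. Appl. 8 (1974), 236--246.
\bibitem{Lax} P. D. Lax, Periodic solutions of the KdV equation, Comm. Pure Appl. Math. 28 (1975), 141--188.
\bibitem{DKS} D. Damanik, R. Killip and B. Simon, Perturbations of orthogonal polynomials with periodic recursion coefficients, Ann. of Math. 171 (2010), 1931--2010.
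\bibitem{Gl} G. Glaeser, Racine carr\'ee d'une fonction diff\'erentiable, Ann. Inst. Fourier 13 (1963), 203--210.
\bibitem{Pr} E. Previato, Hyperelliptic quasi-periodic and soliton solutions of the nonlinear Schr\"odinger equation, Duke Math. J. 52 (1985), 329--377.
\bibitem{GeH} F. Gesztesy and H. Holden, Soliton Equations and Their Algebro-Geometric Solutions, Vol. I, Cambridge University Press, 2003.
\bibitem{FNR} H. Flaschka, A. C. Newell and T. Ratiu, Kac--Moody Lie algebras and soliton equations II, Physica D 9 (1983), 300--323.
\bibitem{Ka} T. Kato, Quasi-linear equations of evolution, with applications to partial differential equations, Lecture Notes in Math. 448, Springer, 1975, 25--70.
\bibitem{BS} J. L. Bona and R. Smith, The initial-value problem for the Korteweg--de Vries equation, Philos. Trans. Roy. Soc. London A 278 (1975), 555--601.
\end{thebibliography}

\end{document}
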